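\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
\begin{large}
\textbf{Relaxation of the Vacuum Energy and a Hot Universe\\
from Two Hyperbolic Dilatons}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{center}
\begin{Large}
{\bf ABSTRACT}
\end{Large}
\end{center}

A scalar-tensor cosmology is constructed in which a vacuum energy of order
TeV$^4$ relaxes to an exponentially small positive value, gravity becomes weak,
and a hot universe follows. The model has two scalars on a hyperbolic plane,
with a regular, ghost-free, two-derivative Lagrangian. We prove from the exact
homogeneous equations that, above a sharp critical curvature of this plane,
the potential approaches zero without crossing it, for a range of order unity
of the bare cosmological constant. A later rise of the gravity scale from $M$
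to $m_{pl}$ provides an energy density of order $\rho_{DE}(m_{pl}/M)^4$ for
reheating, while the null energy condition holds in the Einstein frame.
Gravity and the two scalars are treated classically.

\newpage
{\bf 1. Introduction}

The ratio of the TeV scale to the Planck mass $m_{pl}$ is about $10^{-15}$,
and so is the ratio of the dark energy scale
$\rho_{DE}^{1/4}\approx 2.3$ meV to the TeV scale. Following Dirac, Brans and
Dicke \cite{dbd}, Yoshimura \cite{yoshimura} proposed a common cosmological
origin of the two numbers. In his scenario two dilatons raise the gravity
scale from $M\approx$ TeV during inflation, and their kinetic energy later
cancels a periodic potential, leaving $\rho_{DE}\approx(M^2/m_{pl})^4$. No
solution that relaxes in this way was given, and we shall see that such a
cancellation cannot last. Other models with an evolving Planck mass
\cite{planckmass} do not cancel the vacuum energy in units of particle masses.
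The same scaling of $\rho_{DE}$ arises in a supergravity construction
\cite{yoga}, whose light dilaton has to be screened.

A relaxation mechanism meets two obstacles. The first is to stop at zero
vacuum energy, which no static solution does without tuning \cite{weinberg}.
Rubakov \cite{rubakov} stalled a rolling field by a kinetic term that is
singular in a second, Brans-Dicke field. He needed a separate inflaton sector,
whose final energy vanishes by assumption. Hebecker and Wetterich \cite{hw}
gave a three-field version, with stability checked numerically and too strong
a coupling to matter. Mukohyama and Randall \cite{mr} used a kinetic term
singular at zero curvature. Self-tuning Horndeski models \cite{selftuning}
rely on derivative interactions, and according to a recent assessment
\cite{tian} none has been shown to combine a realistic history with solar
system tests. The second obstacle, present already in Abbott's model
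\cite{abbott}, is that the relaxed universe is empty. The most complete
remedies add a ghost condensate, Galileon or Horndeski sector that violates
the null energy condition \cite{alberte,martens}, or pass through a collapse
and a bounce \cite{gkr}.

We overcome both obstacles at the classical level with two ordinary scalars.
The idea of stalling one field by a kinetic coefficient that depends on
another is taken from \cite{rubakov,hw}. The new ingredient is the feedback,
which is supplied by the centrifugal force on a hyperbolic field space. This
force is familiar from models of accelerated expansion \cite{hyperbolic}, but
to our knowledge it has not been noticed that it finds the zero of the
potential. It needs no singularity, small parameter or nonminimal coupling.
Our second result is that the growth of the gravity scale refills the empty
universe, with an energy density $\rho_2$ that obeys
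\begin{equation}
\rho_{DE}\approx\rho_2\,(M/m_{pl})^4 \,.
\label{seesaw}
\end{equation}
For $\rho_2\approx M^4$ this is the relation sought in \cite{yoshimura}.
Both results are proved as two-sided inequalities, without a slow-roll
approximation. They do not amount to a solution of the full quantum problem,
for reasons stated in Section 7.

\vspace{1cm}
{\bf 2. Theoretical framework}

We take two dimensionless scalars $\sigma,\chi$ with the Lagrangian
\begin{equation}
{\cal L}=\sqrt{-g}\,\Big[-fR+f\big\{Z(\partial\sigma)^2
+e^{2b\sigma}(\partial\chi)^2\big\}-V(\chi)+{\cal L}_m\Big]\,,
\label{lagrangian}
\end{equation}
\begin{equation}
f=\frac{M^2}{2}F(\sigma)\,,\qquad
Z=1-\frac32\Big(\frac{F_{,\sigma}}{F}\Big)^2\,.
\end{equation}
Here $b>0$, and $F$ is smooth, positive and nondecreasing. A shift of $\sigma$
can be absorbed in the normalization of $\chi$, so we put the initial value at
$\sigma=0$, with $F(0)=1$. Thus $M$ is the initial reduced Planck mass.
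Its present value is $m_{pl}=2.4\times10^{15}$ TeV.

In terms of the Einstein metric $\tilde g_{\mu\nu}=Fg_{\mu\nu}$, and in units
$M=1$, the gravitational and scalar part of (\ref{lagrangian}) becomes
\begin{equation}
\sqrt{-\tilde g}\,\Big[-\frac12\tilde R+\frac12(\partial\sigma)^2
+\frac12e^{2b\sigma}(\partial\chi)^2-U\Big]\,,\qquad U=\frac{V}{F^2}\,.
\label{einstein}
\end{equation}
The field space is a hyperbolic plane of curvature $-b^2$. Whatever the sign
of $Z$, there is no ghost or gradient instability, and scalar and tensor waves
travel at the speed of light.

Matter couples to $g_{\mu\nu}$. Its vacuum energy, including all its loops
and condensates, is therefore a constant, which we include in $V$. We assume
only that $V$ is smooth and descends from its initial value
$V_i=V(\chi_i)>0$ to a zero at some $\chi_0>\chi_i$, with
\begin{equation}
0<\nu_-\le -V_{,\chi}\le\nu_+\qquad(\chi_i\le\chi\le\chi_0)\,.
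\label{slope}
\end{equation}
An example is the periodic form used in \cite{yoshimura},
\begin{equation}
V=V_0\cos\frac{\chi}{n}+\Lambda\,,\qquad |\Lambda|<V_0\,,
\label{periodic}
\end{equation}
with $0<\chi_i<n\pi$ and $V_i>0$. The point $\chi_0$ moves with $\Lambda$, and
no other term of the Lagrangian refers to it.

Most of our estimates hold for any nondecreasing $F$. For the complete
scenario we use a smooth step of arbitrary shape and width $\Delta$,
\begin{equation}
F=1\quad(\sigma\le\sigma_1)\,,\qquad
F=\frac{m_{pl}^2}{M^2}\quad(\sigma\ge\sigma_2=\sigma_1+\Delta)\,,
\label{step}
\end{equation}
with $\sigma_1>0$. A localized feature between two symmetric regions of field
space was also used, in a different way, in \cite{alberte}.

\vspace{1cm}
{\bf 3. Dynamical equations}

Let the Einstein metric describe a flat expanding universe, with scale factor
$a$ and Hubble rate $H$. With $\rho_m,p_m$ the matter density and pressure in
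this frame,
\begin{align}
3H^2&=\tfrac12\dot\sigma^2+\tfrac12e^{2b\sigma}\dot\chi^2+U+\rho_m\,,\\
-2\dot H&=\dot\sigma^2+e^{2b\sigma}\dot\chi^2+\rho_m+p_m\,.
\label{hdot}
\end{align}
The total density measured in units of particle masses, which is the quantity
to be compared with $V$, is $\rho=3H^2F^2$.

An equation of the form (\ref{hdot}) holds for any number of ghost-free
dilatons, and it has two consequences. First, kinetic energy cannot cancel a
vacuum energy. If $f$ is constant and
$\frac12\dot\varphi^2=-V=O[M^4]$ for a canonical field $\varphi$, as in
\cite{yoshimura}, then $\dot H=-O[M^4/m_{pl}^2]$. The state $H\approx0$ is only
a turning point, left within a time $m_{pl}/M^2\approx10^{-12}$ sec.
Second, $H$ cannot increase if $\rho_m+p_m\ge0$, so that during expansion
\begin{equation}
\frac{\rho_{\rm later}}{\rho_{\rm earlier}}\le
\Big(\frac{f_{\rm later}}{f_{\rm earlier}}\Big)^2\,.
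\label{bound}
\end{equation}
If the universe once relaxed to $\rho\approx\rho_{DE}$, and afterwards reached
the density $(5\,{\rm MeV})^4$ needed for nucleosynthesis, its Planck mass must
have grown by at least $10^9$. In this class of theories a mass hierarchy is
thus required for a relaxed universe to be hot.

Until the reheating stage we set $\rho_m=0$. The scalar equations are then
\begin{equation}
\ddot\sigma+3H\dot\sigma=be^{2b\sigma}\dot\chi^2+\alpha U\,,\qquad
\ddot\chi+(3H+2b\dot\sigma)\dot\chi=-e^{-2b\sigma}U_{,\chi}\,,
\end{equation}
where $\alpha=2F_{,\sigma}/F\ge0$. We denote by a prime the derivative with
respect to $N=\ln(a/a_i)$, and introduce
\begin{equation}
x=\sigma'\,,\qquad y=e^{b\sigma}\chi'\,,\qquad h=\frac{U}{H^2}\,,\qquad
s=-e^{-b\sigma}\frac{V_{,\chi}}{V}\,.
\end{equation}
The exact equations take the form
\begin{align}
x'&=-hx+by^2+\alpha h\,,\label{xeq}\\
y'&=h(s-y)-bxy\,,\label{yeq}\\
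(\ln V)'&=-sy\,,\label{veq}\\
-(\ln H)'&=\tfrac12(x^2+y^2)=3-h\,.\label{heq}
\end{align}
We assume $x_i,y_i\ge0$, which includes a start from rest.

We collect four facts, valid for any $b$ and $F$ as long as $V>0$.

(i) We have $0<h\le3$ and $s>0$. Equations (\ref{xeq}) and (\ref{yeq})
preserve the signs of $x$ and $y$, so $0\le x,y<\sqrt6$. Hence $\sigma$ never
decreases, $V$ never increases, and $H_ie^{-3N}\le H\le H_i$. Unless $V$
reaches zero, the solution therefore exists for all $N$, and for infinite time.

(ii) If $y\le Y$ on $[0,N]$, then
\begin{equation}
\int_0^N y^2dN\le\frac{Y^2}{3}+\frac{3\sigma}{b}\,.
\label{ysquare}
\end{equation}
To see this, let $z$ solve $z'=-3z+by^2$ with $z(0)=0$. Then $z\le bY^2/3$.
Also $z\le x$, because (\ref{xeq}) gives $x'\ge-3x+by^2$. Integration yields
$b\int y^2dN=z+3\int z\,dN\le bY^2/3+3\sigma$.

(iii) The field $\sigma$ cannot come to rest. With $C$ denoting constants that
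depend only on $b$ and $\nu_-/V_i$,
\begin{equation}
N\le C(1+\sigma)e^{2b\sigma}\,.
\label{efolds}
\end{equation}
Indeed, put $L=1+\sigma$. From $\int x^2dN\le\sqrt6\,\sigma$ and
(\ref{ysquare}) with $Y=\sqrt6$, we have $\int h\,dN\ge3N-CL$.
Equation (\ref{yeq}) and the Schwarz inequality give
\[
\int hs\,dN=y-y_i+\int(h+bx)y\,dN\le CL+C\sqrt{NL}\,.
\]
On the whole interval $s\ge(\nu_-/V_i)e^{-b\sigma(N)}$. Therefore
$3N\le Ce^{b\sigma}(L+\sqrt{NL})$, which implies (\ref{efolds}).

(iv) In the combination $P=H(x+2b)$ the velocity $y$ cancels between
(\ref{xeq}) and (\ref{heq}), leaving
\begin{equation}
(\ln P)'=\frac{-x(3+bx)+\alpha h}{x+2b}\,.
\label{peq}
\end{equation}

\vspace{1cm}
{\bf 4. Relaxation towards vanishing vacuum energy}

The mechanism is easily seen in slow roll with $F=1$. There $y\approx s$ and
$x\approx bs^2/3$, so (\ref{veq}) gives $V\propto e^{-3\sigma/b}$. The
effective slope behaves as $s\propto e^{-b\sigma}/V\propto V^{b^2/3-1}$. For
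$b^2>3$ the potential thus becomes flatter as its zero is approached, wherever
that zero lies.

To state the exact result, let $b^2>3$ and define
\begin{equation}
\kappa=b-\frac3b\,,\quad c=\frac{8}{15}+\frac{3b+1}{15\kappa}\,,\quad
S=\frac{1}{\sqrt{2c}}<1\,,\quad \delta(\sigma)=Se^{-\kappa\sigma}\,.
\end{equation}
{\it Suppose that the initial data satisfy}
\begin{equation}
x_i\ge0\,,\qquad 0\le y_i\le S\,,\qquad \nu_+/V_i<S/\sqrt e\,.
\label{basin}
\end{equation}
{\it Then, for every nondecreasing $F$, the solution exists for all time,
$\sigma\to\infty$, and}
\begin{equation}
V\ge V_i\,e^{-1/2-3\sigma/b}\,,\qquad y\le\delta\,,\qquad
s\le\frac{\nu_+e^{-b\sigma}}{V}<\delta\,.
\label{lower}
\end{equation}
{\it As long as $F=1$ one also has}
\begin{equation}
V\le\rho\le KV_i\,e^{-3\sigma/b}\,,\qquad
K=\frac{\rho_i}{V_i}\Big(1+\frac{x_i}{2b}\Big)^2\,.
\label{upper}
\end{equation}
For a start from rest $K=1$, and the two bounds on $V$ differ only by a factor
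$\sqrt e$. The conditions (\ref{basin}) involve no small number. For instance,
$S/\sqrt e=0.29$ at $b^2=7/2$.

We first prove (\ref{lower}). Let $u=\nu_+e^{-b\sigma}/V$, so that $s\le u$,
and let $[0,N_*)$ be the largest interval on which $0<u<\delta$. It is not
empty, by (\ref{basin}). On this interval $\hat y=ye^{\kappa\sigma}$ obeys
\[
\hat y'=h(se^{\kappa\sigma}-\hat y)-\frac3b\,x\hat y\le h(S-\hat y)\,,
\]
and therefore $y\le\delta$.

Next multiply (\ref{yeq}) by $y$ and use $h=(3-y^2/2)-x^2/2$. This gives the
identity
\begin{equation}
y(s-y)=-\Big[\ln\Big(3-\frac{y^2}{2}\Big)\Big]'+\frac{xQ}{3-y^2/2}\,,\qquad
Q=by^2+\frac x2\,y(s-y)\,.
\label{identity}
\end{equation}
Since $-y^2\le y(s-y)\le s^2/4$ and $x<\sqrt6<2b$, we have
\[
0\le Q\le(b+\sqrt6/8)\,\delta^2\le(b+1/3)\,\delta^2\,.
\]
Integrate (\ref{identity}) from any time $A$ to a later time $B$ in the
interval. Because $3-y^2/2\ge5/2$, the logarithm contributes at most
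$\delta_A^2/5$ in modulus. Because
$\int x\delta^2dN=\int\delta^2d\sigma\le\delta_A^2/2\kappa$, the last term
contributes between $0$ and $(3b+1)\delta_A^2/15\kappa$. Hence
\begin{equation}
-\frac{\delta_A^2}{5}\le J_{AB}\equiv\int_A^By(s-y)\,dN\le
\Big(c-\frac13\Big)\delta_A^2\,.
\label{jbound}
\end{equation}
We take $A$ to be the initial time and add (\ref{ysquare}) with $Y=S$:
\begin{equation}
\ln\frac{V_i}{V}=\int_0^Nsy\,dN\le\frac{3\sigma}{b}+cS^2
=\frac{3\sigma}{b}+\frac12\,.
\end{equation}
This is the bound on $V$ in (\ref{lower}). It implies
$u/\delta\le\sqrt e\,\nu_+/(SV_i)$, a constant smaller than one. If $N_*$ were
finite, $V$ would be positive and $u<\delta$ at $N_*$, and the interval could
be extended. Thus $N_*=\infty$, and $\sigma\to\infty$ by (\ref{efolds}).

For the upper bound, note that $(3+bx)/(x+2b)\ge3/2b$ when $x\ge0$ and
$b^2\ge3/2$. Equation (\ref{peq}) then gives $(\ln P)'\le3(\alpha-x)/2b$.
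Using $H\le P/2b$, we find
\begin{equation}
\rho\le KV_iF^2\exp\Big[-\frac{3\sigma}{b}+\frac3b\int_0^N\alpha\,dN\Big]\,,
\label{upperalpha}
\end{equation}
which reduces to (\ref{upper}) for $F=1$. This completes the proof.

If $F=1$ everywhere, the model is general relativity with two minimally
coupled scalars. We have then shown that $V\to0^+$ and $H\to0$, for every
$\Lambda$ compatible with (\ref{slope}) and (\ref{basin}). Weinberg's theorem
\cite{weinberg} does not apply, because $\sigma$ approaches no constant value.

The critical curvature is sharp: {\it for $b^2<3$ and $F=1$, every solution
with $x_i,y_i\ge0$ reaches $V=0$ in a finite time.} Suppose that $V$ stayed
positive. Then $\sigma\to\infty$ by (\ref{efolds}), while (\ref{peq}) gives
\[
\big[\ln(P^2e^{b\sigma})\big]'=-x\,\frac{6-2b^2+bx}{x+2b}
\le-x\,\frac{6-2b^2}{\sqrt6+2b}\,.
\]
Hence $H^2e^{b\sigma}\to0$, and $hs\ge\nu_-e^{-b\sigma}/H^2\to\infty$. By
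(\ref{yeq}) this forces $y'\to\infty$, in contradiction with $y<\sqrt6$.

\vspace{1cm}
{\bf 5. Growth of the gravity scale and reheating}

Since $\sigma$ grows without bound, it must cross the step (\ref{step}). It
arrives there when $V\approx V_ie^{-3\sigma_1/b}$, so no separate trigger is
needed. On the step $U$ falls by the factor $F^{-2}$, and its energy goes into
the motion of $\sigma$. Particle masses in the Einstein frame fall as
$F^{-1/2}$, so that in their units this energy becomes very large.

The precise statement is the following, with subscripts $1,2$ referring to
$\sigma_1,\sigma_2$. {\it For $b^2>3$, the step (\ref{step}), and a start from
rest with $\nu_+/V_i<S/\sqrt e$,}
\begin{equation}
e^{-1/2-3\Delta/b}\le\frac{V_2}{V_i\,e^{-3\sigma_1/b}}\le1\,,
\label{mainv}
\end{equation}
\begin{equation}
e^{-1/5-\sqrt6\Delta}\le\frac{\rho_2}{V_2}\Big(\frac{M}{m_{pl}}\Big)^4\le e\,.
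\label{mainrho}
\end{equation}
The bounds do not depend on $\Lambda$, or on the height or shape of the step.

Equation (\ref{mainv}) follows from (\ref{lower}) at $\sigma_2$, from
(\ref{upper}) at $\sigma_1$, and from $V_2\le V_1$. To prove (\ref{mainrho}),
we combine (\ref{veq}) and (\ref{heq}) into
\begin{equation}
\frac{\rho_2}{V_2}=\frac{\rho_1}{V_1}\Big(\frac{F_2}{F_1}\Big)^2
\exp\Big[-\int_1^2x^2dN+J_{12}\Big]\,.
\label{transfer}
\end{equation}
Here $0\le\int x^2dN\le\sqrt6\,\Delta$. Equation (\ref{jbound}) gives
$-1/5\le J_{12}\le1/2$, and (\ref{lower}) and (\ref{upper}) give
$1\le\rho_1/V_1\le\sqrt e$. These three estimates yield (\ref{mainrho}).

We show in Section 6 that $V_2$ is the present dark energy density. Thus
(\ref{mainrho}) is the relation (\ref{seesaw}), and for $\Delta=O[1]$ the model
saturates the general bound (\ref{bound}) up to a numerical factor. The
Einstein metric expands throughout, with decreasing $H$. The scale factor
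$a/\sqrt F$ seen by matter contracts where $\alpha x>4$, a frame dependence
well known in scalar-tensor cosmology \cite{frames}. No inflaton potential has
been added, so there is no second vacuum energy to be tuned.

It is not essential that $F$ be exactly constant before the step. Suppose
only that $\alpha\le\alpha_1e^{-\mu(\sigma_1-\sigma)}$ for $\sigma<\sigma_1$,
and fix $0<\eta<\mu/(\mu+2b)$. At $\sigma=\eta\sigma_1$, both $\ln F$ and, by
(\ref{efolds}), $\int\alpha\,dN$ tend to zero for large $\sigma_1$. Then
(\ref{upperalpha}) gives $V_2\le(1+o(1))KV_ie^{-3\eta\sigma_1/b}$, which is
still exponentially small. Equations (\ref{lower}) and (\ref{transfer}) are
unchanged.

As an example take the potential (\ref{periodic}) with
$V_0=(1\,{\rm TeV})^4$ and $n=10$, a start from rest at $\chi_i=n\pi/6$, and
\begin{equation}
b^2=\frac72\,,\qquad M=3\,{\rm TeV}\,,\qquad\sigma_1=84\,,\qquad\Delta=1\,.
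\label{example}
\end{equation}
The height of the step is $\ln F_2\approx69$. Keeping all this fixed, let
$\Lambda$ take any value in $[-V_0/2,V_0/2]$. Then
$0.366\le V_i/V_0\le1.367$ and $\nu_+/V_i<0.28$, so (\ref{basin}) holds.
Over this whole range (\ref{mainv}) and (\ref{mainrho}) give
\begin{equation}
1.0\,{\rm meV}<V_2^{1/4}<2.6\,{\rm meV}\,,\qquad
0.4\,{\rm TeV}<\rho_2^{1/4}<2.7\,{\rm TeV}\,.
\end{equation}
Without relaxation, so small a vacuum energy would require $\Lambda$ to be
fixed to about 58 digits.

It remains to turn part of $\rho_2$ into radiation. We give one way of doing
so, calculated to leading order in perturbation theory. Beyond the step we use
the metric $g_{\mu\nu}$ and the canonical field $\varphi=m_{pl}\sigma$. Since
$h$ and $y$ are now negligible, $\dot\varphi^2/2=\rho_2$. Let the Majorana
masses of the right-handed neutrinos carry a common phase
\begin{equation}
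\theta(\varphi)=\frac{\theta_0}{2}
\Big[1+\tanh\frac{\varphi-\varphi_3}{\ell}\Big]\,,
\end{equation}
with $\varphi_3$ just beyond the step and $\ell$ a particle physics scale.
A constant phase is removed by a $B-L$ rotation. This coupling therefore
generates no potential for $\varphi$, and leaves the vacuum energy unchanged.

A varying phase creates fermion pairs \cite{fermions}. The crossing time
$\tau=\ell/\dot\varphi$ is far shorter than the Hubble time, so we may work in
flat space. For a fermion of mass $m$, each mode of momentum $k$ and given
helicity is a two-level system with Hamiltonian
$(m\cos\theta,\,m\sin\theta,\,\pm k)\cdot\vec\Sigma$, where $\vec\Sigma$ are the
Pauli matrices. Its axis turns at the rate $m\dot\theta/\omega$, with
$\omega=\sqrt{k^2+m^2}$. To first order in $\theta_0$ the transition amplitude
is
\begin{equation}
|\beta_k|=\frac{m}{2\omega}\Big|\int dt\,\dot\theta\,e^{2i\omega t}\Big|
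=\frac{\pi\theta_0m\tau}{2\sinh\pi\omega\tau}\,.
\end{equation}
For $\pi m\tau\ll1$ we use
$\int_0^\infty v^3dv/\sinh^2v=3\zeta(3)/2$ to obtain the fraction of energy
transferred to one species,
\begin{equation}
r=\frac{2}{\rho_2}\int\frac{d^3k}{(2\pi)^3}\,\omega|\beta_k|^2
\approx\frac{3\zeta(3)}{4\pi^4}\,\frac{\theta_0^2m^2}{\ell^2}\,.
\end{equation}
With $\rho_2=(1\,{\rm TeV})^4$, $m=\ell=200$ GeV and $\theta_0=1/3$, one has
$\pi m\tau\approx0.09$ and $r\approx10^{-3}$, so back reaction is small.

The neutrinos decay to standard model particles through their Yukawa
couplings. For seesaw values of these couplings the rate is of order meV,
comparable to the Hubble rate at production. The remaining kinetic energy
falls as $a^{-6}$ and the radiation as $a^{-4}$, as in \cite{kination}.
Radiation therefore dominates below the density
$r^3\rho_2\approx(6\,{\rm GeV})^4$, well before nucleosynthesis.

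\vspace{1cm}
{\bf 6. Constancy of dark energy and Newton's constant}

We must check that the hot era does not undo the relaxation. Allow any fluid
with $\rho_m\ge0$ and $p_m\le\rho_m$. This covers radiation and matter. It also
covers the energy stored during the electroweak and QCD transitions, since $V$
refers to the zero temperature vacuum. Beyond the step $\alpha=0$, and the
scalar equations become
\begin{equation}
x'=-(h+q)x+by^2\,,\qquad y'=hs-(h+q+bx)y\,,
\end{equation}
with $q=(\rho_m-p_m)/2H^2\ge0$. The signs of $x$ and $y$ are again preserved,
so $\sigma\ge\sigma_2$. As long as $V\ge V_2/2$, the last inequality of
(\ref{lower}) at $\sigma_2$ gives $s\le2\delta_2$. Then
$y'\le h(2\delta_2-y)$, and $y\le2\delta_2$. By (\ref{veq}),
\begin{equation}
0\le\ln\frac{V_2}{V}\le4\delta_2^2\,(N-N_2)\,,
\label{frozen}
\end{equation}
and this remains valid until its right side reaches $\ln2$.

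In the example (\ref{example}), $\delta_2^2\approx4\times10^{-21}$, and fewer
than 50 e-folds have passed since reheating. Hence $V$ today equals $V_2$ to
one part in $10^{18}$. The velocity $x$ is the sum of a free part proportional
to $1/(a^3H)$ and a part bounded by $4b\delta_2^2(N-N_2)$. Apart from the
component that falls as $a^{-6}$, the kinetic energy of the scalars is thus
less than $10^{-20}$ of the total. The later history is that of the standard
cosmology, with $w=-1$ for the dark energy. An established deviation from
$w=-1$ would exclude this minimal example.

Since $\sigma$ never returns to the step, $F$ stays constant. Newton's
constant does not vary, the scalars mediate no force between material bodies,
and solar system predictions are those of general relativity.

\vspace{1cm}
{\bf 7. Quantum corrections and open problems}

We have treated (\ref{lagrangian}) as the renormalized Lagrangian after matter
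loops, and proved insensitivity to the vacuum energy that these loops produce.
For loops of gravitons and of $\sigma,\chi$ we can offer only power counting.

For $F=1$ the isometries of the hyperbolic plane are broken by $V$ alone.
Corrections to the potential then either redefine $V(\chi)$, or contain
invariants such as $e^{-2b\sigma}V_{,\chi}^2$ and
$e^{-2b\sigma}V_{,\chi\chi}$. At large $\sigma$ these are negligible against
both $V$ and the centrifugal force, which is of order $e^{-2b\sigma}\nu_+^2/V$.
In slow roll the quantum displacement of $\sigma$ per e-fold, relative to the
classical one, scales as $H/x\propto e^{(4b^2-15)\sigma/2b}$. This ratio
decreases for $b^2<15/4$, which is the reason for our choice $b^2=7/2$.

The step has no such protection. Graviton loops are expected to give a vacuum
energy of order $M^6/f$, which differs on its two sides. We have assumed, as is
implicit in \cite{yoshimura}, that such terms are absent. In this respect the
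scenario is less complete than those of \cite{alberte,gkr}, which are argued to
be technically natural.

The position and height of the step are inputs. The two hierarchies are
exponentials of the numbers $\sigma_1$ and $\ln F_2$, and $\rho_2\approx M^4$
is a choice of these numbers near the largest density the theory can describe.
A steep step also means that the Brans-Dicke parameter $(F/F_{,\sigma})^2-3/2$
comes close to $-3/2$, to about $2\times10^{-4}$ in the example. Finally, our
proofs concern homogeneous solutions, and we have not provided a source of the
observed density perturbations.

\vspace{1cm}
In summary, two scalars on a hyperbolic plane with $b^2>3$ drive an untuned
vacuum energy towards zero from above. A subsequent rise of the gravity scale
ends the relaxation and supplies the energy of the hot universe. The two
hierarchies are then tied by $\rho_{DE}\approx\rho_2(M/m_{pl})^4$, which gives
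the meV scale when $M$ and $\rho_2^{1/4}$ are of order TeV.

\end{document}
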